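\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Splitting a contraction of an arbitrary closed curve]
{Splitting a contraction of an arbitrary closed curve traversed $m$ times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\gamma$ be a closed curve, not necessarily simple, on an orientable Riemannian surface, and let $m\gamma$ be its $m$-fold iterate. We prove that whenever $m\gamma$ has a contraction through curves of length less than $L$, so does $\gamma$. This confirms a conjecture of Chambers and Liokumovich. We also prove the corresponding statement for homotopies between two iterates, and give a sharp refinement of the length bound.

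The final section shows that the parametric version fails without a further hypothesis, and lists some questions that remain.
\end{abstract}

\section{Introduction}

The purpose of this article is to remove the restrictions from two theorems of Chambers and Liokumovich. Throughout, a \emph{surface} is a connected $2$-dimensional Riemannian manifold, possibly with boundary, $m$ is a positive integer, and $m\gamma$ is the $m$-fold iterate of the closed curve $\gamma$.

\begin{theorem}[\cite{CL} Theorem 1.2, \cite{CL3} Theorem 1.2]
\label{thm:known}
Let $\gamma$ be a closed curve on an orientable surface, and assume that $m=2$ or that $\gamma$ is simple. If $m\gamma$ has a contraction through curves of length less than $L$, then so does $\gamma$.
\end{theorem}

Conjecture 1 of \cite{CL3} asserts that this holds for all $m$ and all $\gamma$. Repeated use of the case $m=2$ covers the powers of $2$. To our knowledge the conjecture was open for every other $m$, starting with $m=3$. We prove it in full, and without assuming orientability.

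\begin{theorem}
\label{thm:main}
Let $\gamma$ be any closed curve on a surface $M$. If $M$ is the projective plane, assume that $\gamma$ is null-homotopic. If $m\gamma$ has a contraction through curves of length less than $L$, then so does $\gamma$.
\end{theorem}

The assumption on the projective plane is clearly necessary. Contractions can also be replaced by general homotopies, which gives an effective form of the uniqueness of roots in surface groups. We write $|c|$ for the length of $c$. We say that $c$ and $c'$ are \emph{$L$-homotopic}, and write $c\sim_L c'$, if they are freely homotopic through curves of length less than $L$.

\begin{theorem}
\label{thm:roots}
Let $\gamma_0$ and $\gamma_1$ be closed curves on an orientable surface. If $m\gamma_0\sim_L m\gamma_1$, then $\gamma_0\sim_L\gamma_1$.
\end{theorem}

Both theorems come from the case $\ell=0$ of the following more precise statement.

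\begin{theorem}
\label{thm:sharp}
Let $\gamma$ be a closed curve on an orientable surface, and let $W>|\gamma|$ and $\ell\geq 0$. Assume that
\begin{equation}
\label{eq:hyp}
\text{every curve $W$-homotopic to $\gamma$ is nonconstant and has length at least $\ell$.}
\end{equation}
Put $L=W+(m-1)\ell$, and suppose that $m|\gamma|<L$. Then:
\begin{enumerate}
\item Every curve $L$-homotopic to $m\gamma$ is nonconstant and has length at least $m\ell$.
\item If $\gamma'$ is a closed curve with $m\gamma'\sim_L m\gamma$, then $\gamma'\sim_W\gamma$.
\end{enumerate}
\end{theorem}

The value $W+(m-1)\ell$ is optimal for every $m$ and all $0<\ell<W$ (Proposition~\ref{prop:example}). Part (1) is a version, with control on the lengths in a homotopy, of Hedlund's observation \cite{He} that iterates of a minimizing closed geodesic on an orientable surface are still minimizing. On a closed surface it improves the conjectured bound by a definite amount.

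\begin{corollary}
\label{cor:closed}
Let $M$ be a closed orientable surface whose shortest nonconstant closed geodesic has length $\lambda$. If $m\gamma$ has a contraction through curves of length less than $L$, then $\gamma$ has a contraction through curves of length less than
\[
\max\{L/m,\ L-(m-1)\lambda\}.
\]
\end{corollary}

From \cite{CL} and \cite{CL3} we take the idea of cutting the curves of a generic homotopy at self-intersections and following the pieces through Reidemeister moves. Those articles conclude with a parity argument. We instead reduce to the case where $m$ is a prime $p$, and count modulo $p$. We consider all ways of cutting a curve at exactly $p-1$ self-intersections into $p$ closed curves, each $W$-homotopic to $\gamma$, and give each of them a weight in the field $\F_p$. The total weight is unchanged by Reidemeister moves. It vanishes for a small circle, but not for a perturbation of $p\gamma$.

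The computation for $p\gamma$ uses Turaev's cobracket \cite{T}, and the fact that the cobracket of a $p$-th power is divisible by $p$, which is visible in a formula of Chas and Krongold \cite{CK}. The weights are modelled on Jacobson's formula for $p$-th powers in a Lie algebra of characteristic $p$ \cite{J}, although we will not need that theory. Counts of configurations of self-intersections are also familiar from Polyak's formulas for invariants of plane curves \cite{P}.

Section~\ref{sec:open} discusses the remaining questions of \cite{CL3}.

\section{Preliminaries}

Closed curves are oriented and piecewise smooth, and we do not distinguish between parametrizations that give the same orientation. In an $L$-homotopy, the supremum of the lengths is required to be less than $L$. A curve is \emph{$L$-contractible} if it is $L$-homotopic to a constant curve.

A curve is \emph{generic} if it is a smooth immersion into the interior of $M$ whose only self-intersections are transverse double points. We call these points \emph{crossings}. We use the three usual Reidemeister moves. In Type 1 a small loop appears or disappears at a cusp. In Type 2 two crossings appear or disappear at a tangency. In Type 3 three pairwise transverse strands pass through a triple point. The following facts are standard.

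\begin{lemma}
\label{lem:generic}
\leavevmode
\begin{enumerate}
\item For every closed curve $c$ and every $\epsilon>0$, there is a generic curve which is $(|c|+\epsilon)$-homotopic to $c$. If $c$ is constant, this curve can be chosen simple.
\item Two $L$-homotopic generic curves are joined by a smooth $L$-homotopy whose curves are generic except at finitely many times, at each of which a single Reidemeister move occurs.
\end{enumerate}
\end{lemma}

Indeed, one pushes the curves off the boundary along a collar, replaces them by broken geodesics with short edges, and rounds the corners. This increases lengths by an arbitrarily small amount. One then applies transversality as in \cite[Proposition 2.1 and Lemma 2.2]{CL}.

Now let $c$ be a generic curve on an oriented surface, and let $x=c(a)=c(b)$ be a crossing. \emph{Cutting} $c$ at $x$ produces the two closed curves $c|_{[a,b]}$ and $c|_{[b,a]}$. Each has a corner at $x$. The one that turns left there is the \emph{left piece} $c_x^+$, and the other is the \emph{right piece} $c_x^-$. Since $c|_{[a,b]}$ arrives at its corner with velocity $c'(b)$ and leaves with velocity $c'(a)$,
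\begin{equation}
\label{eq:left}
c|_{[a,b]} \text{ is the left piece if and only if } \det\big(c'(b),c'(a)\big)>0.
\end{equation}

Two crossings are \emph{linked} if their preimages alternate around the circle. The crossings of the two pieces $c_x^\pm$ are exactly the crossings of $c$, other than $x$, that are not linked with $x$. Hence cutting $c$ at a set $S$ of pairwise unlinked crossings produces $\#S+1$ closed curves, of total length $|c|$. We call them the \emph{loops} of $S$. They are the vertices of a tree $T_S$, in which each $x\in S$ is an edge joining the two loops that have a corner at $x$. Deleting the edge $x$ separates the loops that make up $c_x^+$ from those that make up $c_x^-$. We call these two sets of loops the left and right \emph{sides} of $x$.

We will use the following theorem, with coefficients reduced modulo a prime $p$.

\begin{theorem}[Turaev \cite{T}]
\label{thm:turaev}
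Let $N$ be an oriented surface, and let $V$ be the vector space over $\F_p$ with basis the nontrivial free homotopy classes of closed curves in $N$. Let $\langle c\rangle\in V$ denote the class of $c$, or $0$ if $c$ is null-homotopic. There is a linear map $\delta:V\to V\otimes V$ such that, for every generic curve $c$,
\[
\delta\langle c\rangle=\sum_{x}\Big(\langle c_x^+\rangle\otimes\langle c_x^-\rangle-\langle c_x^-\rangle\otimes\langle c_x^+\rangle\Big),
\]
where $x$ runs over the crossings of $c$.
\end{theorem}

We also need the hook length formula for forests \cite[\S5.1.4, Exercise 20]{Kn}. In a rooted forest with $n$ vertices, let $h_v$ be the number of descendants of $v$, including $v$ itself. Then there are $n!/\prod_v h_v$ orderings of the vertices in which each vertex comes after all of its other descendants.

\section{Definition of the invariant $I$}
\label{sec:def}

Fix a prime $p$ and an oriented surface $M$. Fix also $\gamma$, $W>|\gamma|$ and $\ell\geq0$ satisfying \eqref{eq:hyp}, and put
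\[
L=W+(p-1)\ell .
\]
Since $\ell\leq|\gamma|<W$, we have $L/p\leq W$. Let $c$ be a generic curve with $|c|<L$.

\medskip
\noindent{\bf Splittings.} A \emph{splitting} of $c$ is a set $S$ of $p-1$ pairwise unlinked crossings. It has $p$ loops. We call $S$ \emph{admissible} if each of its loops is $W$-homotopic to $\gamma$.

\medskip
\noindent{\bf Weights.} For $x\in S$, let $k_S(x)$ be the number of loops on the left side of $x$. Since $1\leq k_S(x)\leq p-1$, we can define the \emph{weight} of $S$ by
\[
w(S)=\prod_{x\in S}\frac{1}{k_S(x)}\in\F_p .
\]
Note that if there are $n$ loops on the right side of $x$, then $k_S(x)=-n$ in $\F_p$. Finally, we set
\[
I(c)=\sum_{S\text{ admissible}}w(S)\in\F_p .
\]

For $p=2$, this is the parity of the number of crossings at which both pieces are $W$-homotopic to $\gamma$.

\section{Proof of Theorems \ref*{thm:main}, \ref*{thm:roots} and \ref*{thm:sharp}}

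In the next three statements we keep the notation of Section~\ref{sec:def}.

\begin{lemma}
\label{lem:persist}
Let $\beta_1^t,\dots,\beta_p^t$, $t\in[0,1]$, be homotopies of closed curves whose lengths are continuous in $t$ and have sum less than $L$ for every $t$. If all $p$ curves are $W$-homotopic to $\gamma$ for one value of $t$, then this is so for every $t$.
\end{lemma}

\begin{proof}
Let $A$ be the set of times at which all $p$ curves are $W$-homotopic to $\gamma$, and let $t$ lie in the closure of $A$. By \eqref{eq:hyp} and continuity, each $\beta_i^t$ has length at least $\ell$. Each therefore has length less than $L-(p-1)\ell=W$. It follows that all $p$ homotopies are $W$-homotopies on a small interval around $t$. This interval meets $A$, so it is contained in $A$. Thus $A$ is open and closed.
\end{proof}

\begin{proposition}
\label{prop:invariance}
If $c_0$ and $c_1$ are $L$-homotopic generic curves, then $I(c_0)=I(c_1)$.
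\end{proposition}

\begin{proof}
Choose a homotopy $c_t$ as in Lemma~\ref{lem:generic}. Between Reidemeister moves, the splittings vary continuously and keep their weights. By Lemma~\ref{lem:persist}, they also remain admissible or inadmissible. So it suffices to compare the two sides of a move, which occurs, say, at time $t_*$.

As $t\to t_*$ from either side, the preimages of the crossings converge. Hence the loops of a splitting converge to closed curves made of arcs of $c_{t_*}$, which we call its \emph{limit loops}. By Lemma~\ref{lem:persist}, a splitting is admissible if and only if all of its limit loops are $W$-homotopic to $\gamma$. In particular, a splitting with a constant limit loop is not admissible.

Call a crossing \emph{local} if it takes part in the move. A splitting without local crossings persists through the move, with the same weight and the same limit loops. We treat the other splittings according to the type of the move.

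\medskip
\noindent{\bf Type 1.} If a splitting contains the local crossing, then one of its loops is the small loop, whose limit is constant. The splitting is not admissible.

\medskip
\noindent{\bf Type 2.} There are two local crossings $x$ and $y$, and they exist on only one side of the move. They are joined by two short arcs of the curve. If a splitting contains both, then $x$ and $y$ are unlinked, and the two short arcs form one of its loops. This loop has constant limit, so the splitting is not admissible.

Suppose that $S$ contains $x$ but not $y$. Replacing $x$ by $y$ gives a splitting $S'$ with the same limit loops and the same tree. The determinant of the velocities of the two strands has opposite signs at $x$ and at $y$. By \eqref{eq:left}, the left side of $x$ in $T_S$ corresponds to the right side of $y$ in $T_{S'}$. Thus $k_{S'}(y)=p-k_S(x)$, while all other factors of the two weights agree. Hence $w(S)+w(S')=0$, and these splittings cancel in pairs.

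\medskip
\noindent{\bf Type 3.} A splitting with exactly one local crossing persists through the move, with the same weight and limit loops. If a splitting contains all three local crossings, then they are pairwise unlinked, and the small triangle is one of its loops. Such a splitting is not admissible. It remains to consider splittings with exactly two local crossings, so we may assume that $p\geq3$.

Number the three strands $1,2,3$ in the order in which the curve visits them, and take indices modulo $3$. Let $v_i$ be the velocity of strand $i$ at the triple point, and let $\sigma_i=\pm1$ be the sign of $\det(v_i,v_{i+1})$. Let $x_i$ be the crossing of strands $i$ and $i+1$. The preimages of the triple point divide the circle into three arcs. Let $A_i$ be the one that runs from strand $i$ to strand $i+1$.

Let $s_i$ be the parameter of $x_i$ on strand $i$ minus the parameter of $x_{i-1}$ on strand $i$. Then $x_{i-1}$ and $x_i$ are unlinked exactly when $s_i>0$. In an oriented chart we have $x_i-x_{i-1}=s_i\bar v_i$, where the average velocity $\bar v_i$ tends to $v_i$ as $t\to t_*$. Therefore $\sum_i s_i\bar v_i=0$. Up to scale there is only one linear relation among three pairwise independent vectors in the plane, so
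\[
s_i=\kappa\det(\bar v_{i+1},\bar v_{i+2}),\qquad i=1,2,3,
\]
for some $\kappa=\kappa(t)\neq0$. The move reverses the order of the two local crossings on each strand, so $\kappa$ changes sign at $t_*$. We conclude that
\begin{equation}
\label{eq:side}
x_{i-1}\text{ and }x_i\text{ are unlinked if and only if }\sigma_{i+1}\kappa>0 .
\end{equation}

A non-local crossing is unlinked with two of the local crossings if and only if both of its preimages lie in the same arc $A_j$. Fix a set $S_0$ of $p-3$ pairwise unlinked crossings of this kind. Let $n_j-1$ be the number of them that lie on $A_j$. Then the $n_j$ are positive, and
\[
n_1+n_2+n_3=p .
\]
Each of the three sets $S_i=S_0\cup\{x_{i-1},x_i\}$ is a splitting on exactly one side of the move, as specified by \eqref{eq:side}. All three have the same limit loops, obtained by cutting $c_{t_*}$ into three at the triple point and then cutting at $S_0$. So either all three are admissible or none is.

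A crossing in $S_0$ cuts off a subarc of some $A_j$, and the number of loops in that piece depends only on $S_0$. Hence $S_0$ contributes the same factor $w_0$ to all three weights. For $j\in\{i-1,i\}$, the piece that $x_j$ cuts off along $A_j$ consists of $n_j$ loops of $S_i$. By \eqref{eq:left}, it is the left piece exactly when $\sigma_j=-1$. Thus $k_{S_i}(x_j)=-\sigma_jn_j$ in $\F_p$, and
\[
w(S_i)=w_0\,\frac{\sigma_{i-1}\sigma_i}{n_{i-1}n_i}.
\]
By \eqref{eq:side}, the total weight of those $S_i$ that occur for $\kappa>0$, minus the total weight of those that occur for $\kappa<0$, is
\[
\sum_{i=1}^3\sigma_{i+1}w(S_i)
=w_0\,\sigma_1\sigma_2\sigma_3\,\frac{n_1+n_2+n_3}{n_1n_2n_3}=0 .
\]
Summing over $S_0$ finishes this last case.
\end{proof}

Next we evaluate $I$ on a $p$-fold iterate. When the curve being iterated is not simple, a perturbation of its iterate can have many admissible splittings. We show that all but the obvious one cancel.

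\begin{proposition}
\label{prop:value}
Let $\alpha$ be a generic curve with $p|\alpha|<L$. Then $p\alpha$ is $L$-homotopic to a generic curve $c$ such that
\[
I(c)=\begin{cases}1/(p-1)! & \text{if }\alpha\sim_W\gamma,\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Parametrize $\alpha$ by $\R/\Z$, and choose $\tau\in(0,1)$, so that the arc $\alpha([\tau,1])$ contains no crossing. Let $\phi:[0,1]\to[0,1]$ be a smooth function which vanishes on $[0,\tau]$, has positive derivative on $(\tau,1)$, and equals $1$ to infinite order at $1$. Define a smooth function $f$ on $\R/p\Z$ by setting, for $s\in[0,1]$,
\[
f(j-1+s)=j+\phi(s)\quad(1\leq j<p),\qquad f(p-1+s)=p-(p-1)\phi(s).
\]
Let $\nu$ be the left unit normal of $\alpha$, and put
\[
c_\epsilon(s)=\exp_{\alpha(s)}\big(\epsilon f(s)\nu(s)\big),\qquad s\in\R/p\Z .
\]
This curve makes $p$ parallel laps, moving one step to the left at the end of each of the first $p-1$. At the end of the last lap it returns to its starting point across the others. For all small $\epsilon>0$, the curve $c_\epsilon$ is generic and has length less than $L$, and its pattern of crossings does not depend on $\epsilon$. We take $c=c_\epsilon$ for one such $\epsilon$. Then $c\sim_L p\alpha$, and $c$ has two kinds of crossings.
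\begin{itemize}
\item There are $p-1$ \emph{diagonal} crossings $d_1,\dots,d_{p-1}$. The preimages of $d_j$ are $j-1+\theta_j$ and $p-1+\theta_j$, where $\phi(\theta_j)=(p-j)/p$.
\item Near each crossing $\alpha(u)=\alpha(v)$ there is a $p\times p$ \emph{grid} of crossings. As $\epsilon\to0$, their preimages tend to the pairs $(u+i,v+j)$ with $i,j\in\Z/p\Z$.
\end{itemize}

Since $\theta_1>\dots>\theta_{p-1}$, the diagonal crossings are pairwise unlinked, and so they form a splitting $D$. Each loop of $D$ tends to $\alpha$ as $\epsilon\to0$. The left piece at $d_j$ tends to $(p-j)\alpha$ and consists of $p-j$ loops of $D$, while the right piece tends to $j\alpha$. In particular,
\[
w(D)=1/(p-1)! .
\]

Regard the image of $\alpha$ as a directed graph $G$, whose vertices are $\alpha(0)$ and the crossings of $\alpha$. By a \emph{walk} we mean a nonempty closed directed walk in $G$, without a preferred starting point. Let $N$ be a regular neighbourhood of $G$. We may assume that $\epsilon$ is so small that $c$, and its homotopy to $p\alpha$, lie in $N$. Walks are cyclically reduced, so distinct walks represent distinct nontrivial free homotopy classes in $N$.

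No grid contains a directed cycle, and away from the grids all strands move forward along $\alpha$. Hence, as $\epsilon\to0$, every loop of a splitting $S$ tends to a walk, to which it is homotopic in $N$. Let $\mu(S)$ be the multiset formed by these $p$ walks. By Lemma~\ref{lem:persist}, $S$ is admissible if and only if all members of $\mu(S)$ are $W$-homotopic to $\gamma$. For a multiset $\mu$ of $p$ walks, put
\[
w(\mu)=\sum_{S:\ \mu(S)=\mu}w(S).
\]
It is enough to prove that $w(\mu)=w(D)$ if $\mu$ consists of $p$ copies of $\alpha$, and that $w(\mu)=0$ for all other $\mu$. There are two cases.

\medskip
\noindent{\bf Case 1: the members of $\mu$ are not all equal.}
We use Theorem~\ref{thm:turaev} in the surface $N$, and first observe that
\begin{equation}
\label{eq:zero}
\delta\langle c\rangle=0 .
\end{equation}
Indeed, the diagonal crossings contribute
\[
\sum_{j=1}^{p-1}\Big(\langle(p-j)\alpha\rangle\otimes\langle j\alpha\rangle-\langle j\alpha\rangle\otimes\langle(p-j)\alpha\rangle\Big)=0 .
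\]
In a grid, the shift $(i,j)\mapsto(i+1,j+1)$ changes neither the limit of the left piece nor the limit of the right piece. Its orbits have $p$ elements, so each orbit contributes $0$.

Now apply $\delta$ a total of $p-1$ times to $\langle c\rangle$, each time to the last tensor factor. By \eqref{eq:zero}, the resulting element of $V^{\otimes p}$ is zero. We can also expand it by the formula in Theorem~\ref{thm:turaev}, rounding corners after each cut. This gives
\begin{equation}
\label{eq:expand}
0=\sum\pm\,\langle\beta_1\rangle\otimes\dots\otimes\langle\beta_p\rangle .
\end{equation}
The sum is over all ways to cut off a piece $\beta_1$ at a crossing of $c$, then a piece $\beta_2$ at a crossing of what remains, and so on until only $\beta_p$ is left. Each right piece that is cut off contributes a factor $-1$ to the sign. Equivalently, the sum is over all splittings $S$, together with orderings $\beta_1,\dots,\beta_p$ of their loops in which each $\beta_i$, $i<p$, is a leaf of the tree $T_S\setminus\{\beta_1,\dots,\beta_{i-1}\}$.

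Fix $S$ and the last loop $\rho=\beta_p$, and regard $\rho$ as the root of $T_S$. For $x\in S$, let $h_x$ be the number of loops on the side of $x$ that does not contain $\rho$. Put $\eta_x=1$ if this is the left side, and $\eta_x=-1$ otherwise. Every ordering that ends in $\rho$ has sign $\prod_x\eta_x$. By the hook length formula for the forest $T_S\setminus\{\rho\}$, there are $(p-1)!/\prod_xh_x$ such orderings. Since $k_S(x)=\eta_xh_x$ in $\F_p$, the sum of their signs is
\[
(p-1)!\prod_{x\in S}\frac{\eta_x}{h_x}=(p-1)!\,w(S).
\]
In particular, this sum does not depend on $\rho$.

Choose a member $\beta$ of $\mu$, and let $r$ be its multiplicity, so that $1\leq r\leq p-1$. In \eqref{eq:expand}, add up the coefficients of all basis tensors whose factors form the multiset $\mu$ and whose last factor is $\langle\beta\rangle$. Each $S$ with $\mu(S)=\mu$ offers $r$ choices of $\rho$, so we obtain
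\[
r\,(p-1)!\,w(\mu)=0 .
\]
Hence $w(\mu)=0$.

\medskip
\noindent{\bf Case 2: $\mu$ consists of $p$ copies of one walk $\beta$.}
Suppose that $\mu(S)=\mu$. We claim that $\beta=\alpha$ and $S=D$.

Together, the members of $\mu(S)$ traverse each edge of $G$ exactly $p$ times, so $\beta$ traverses each edge once. At a crossing of $\alpha$, therefore, either $\beta$ goes straight on both of its passages or it turns on both. If it turns, then each of the $p$ loops of $S$ has at least two corners in the corresponding grid. This is impossible, because the loops have only $2(p-1)$ corners altogether. So $\beta$ goes straight at every crossing, which means that $\beta=\alpha$.

Consider one grid, drawn with horizontal and vertical strands. Since $\beta$ goes straight, the loops of $S$ meet this grid in $p$ paths from left to right and $p$ paths from bottom to top. Each path of the first kind must cross each path of the second kind. Once the corners are rounded, the paths meet only at those crossings of the grid that are not in $S$. There are $p^2$ pairs of paths and only $p^2$ crossings in the grid, so none of these crossings lies in $S$. Thus $S$ consists of diagonal crossings, and $S=D$ because $\#S=p-1$. This proves the claim, and with it the proposition.
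\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref*{thm:sharp}]
First let $m=p$ be prime. Let $\gamma'$ be any closed curve with $p|\gamma'|<L$. By Lemma~\ref{lem:generic}, there is a generic curve $\alpha\sim_{L/p}\gamma'$. Then $p\alpha\sim_Lp\gamma'$, and $\alpha\sim_W\gamma'$ because $L/p\leq W$. By Propositions \ref{prop:invariance} and \ref{prop:value}, every generic curve $c\sim_Lp\gamma'$ satisfies
\[
I(c)\neq0\quad\text{if and only if}\quad\gamma'\sim_W\gamma .
\]
In particular, $I(c)\neq0$ for every generic $c\sim_Lp\gamma$. If $p\gamma'\sim_Lp\gamma$, then the same $c$ can be used for both curves, and (2) follows.

Moreover, every generic $c\sim_Lp\gamma$ has an admissible splitting. Such a curve is not simple, and it has length at least $p\ell$. Statement (1) now follows from the first part of Lemma~\ref{lem:generic}, by letting $\epsilon\to0$.

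For general $m$ we use induction, the case $m=1$ being trivial. Write $m=pq$ with $p$ prime, and put $W'=W+(q-1)\ell$. We have
\[
q(|\gamma|-\ell)\leq m(|\gamma|-\ell)<W-\ell,
\]
so $q|\gamma|<W'$, and the theorem applies with $q$ in place of $m$. Its first conclusion says that $q\gamma$, $W'$ and $q\ell$ satisfy \eqref{eq:hyp}. Since $W'+(p-1)q\ell=L$, the prime case applied to $q\gamma$ gives (1). It also shows that $m\gamma'\sim_Lm\gamma$ implies $q\gamma'\sim_{W'}q\gamma$. By induction this implies $\gamma'\sim_W\gamma$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
Suppose first that $M$ is orientable. We have $|\gamma|\leq m|\gamma|<L$. If $\gamma$ were not $L$-contractible, then \eqref{eq:hyp} would hold with $W=L$ and $\ell=0$. By Theorem~\ref{thm:sharp}(1), $m\gamma$ would not be $L$-contractible either.

Now let $M$ be non-orientable. The fundamental group of any surface other than the projective plane is torsion-free, so in all cases $\gamma$ is null-homotopic. It therefore lifts to a closed curve $\tilde\gamma$ in the orientable double cover, which we equip with the lifted metric. The contraction of $m\gamma$ lifts to a contraction of $m\tilde\gamma$ with the same lengths. Hence $\tilde\gamma$ is $L$-contractible, and we project its contraction to $M$.
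\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:roots}]
If both curves are $L$-contractible, then they are $L$-homotopic, since the surface is connected. Otherwise, by symmetry, we may assume that $\gamma_0$ is not $L$-contractible. Then we apply Theorem~\ref{thm:sharp}(2) with $\gamma=\gamma_0$, $W=L$ and $\ell=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref*{cor:closed}]
Let $W=\max\{L/m,\,L-(m-1)\lambda\}$, so that $|\gamma|<W$. Suppose that $\gamma$ is not $W$-contractible. Birkhoff's shortening process, applied to a curve $\beta\sim_W\gamma$, cannot shrink $\beta$ to a point. It therefore produces a nonconstant closed geodesic of length at most $|\beta|$. Thus \eqref{eq:hyp} holds with $\ell=\lambda$. Since $m|\gamma|<L\leq W+(m-1)\lambda$, Theorem~\ref{thm:sharp}(1) shows that $m\gamma$ is not $L$-contractible, a contradiction.
\end{proof}

\section{Optimality of the length bound}

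\begin{proposition}
\label{prop:example}
For all $0<\ell<W$, there are a Riemannian disc and a closed curve $\gamma$ on it, of length $\ell$, such that \eqref{eq:hyp} holds and, for every $m$, the curve $m\gamma$ has a contraction through curves of length at most $W+(m-1)\ell$.
\end{proposition}

\begin{proof}
After scaling, we may assume that $W=2\pi$. Let $B$ be an open round disc in the unit sphere, with centre $o$, radius less than $\pi/2$ and perimeter $\ell$. Let $M=S^2\setminus B$ and $\gamma=\partial B$.

Fix a point $x$ on $\gamma$. The circles in $M$ that are tangent to $\gamma$ at $x$ form a contraction of $\gamma$ through loops based at $x$, each of length at most $2\pi$. Contracting the $m$ laps of $m\gamma$ one at a time, in the manner of Bangert \cite{B}, gives the required contraction of $m\gamma$.

To verify \eqref{eq:hyp}, let $c$ be a closed curve in $M$ with $|c|<2\pi$. It is classical that $c$ lies in an open hemisphere. So the set $P(c)$ of centres of closed hemispheres disjoint from $c$ is nonempty. It is also open, convex and disjoint from $c$. Let $\omega(c)$ be the algebraic intersection number of $c$ with a path in $S^2$ from a point $u\in P(c)$ to $o$. This number depends neither on $u$ nor on the path. The same $u$ serves for all curves close to $c$, so $\omega$ is constant along any $2\pi$-homotopy in $M$.

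Suppose that $c\sim_{2\pi}\gamma$. Then $\omega(c)=\omega(\gamma)=\pm1$, so $c$ separates $B$ from the closed hemisphere centred at $u$. Every great circle meets that hemisphere. Hence every great circle that meets $B$ meets $c$ at least twice, while it meets $\gamma$ exactly twice. Crofton's formula gives $|c|\geq|\gamma|=\ell$.
\end{proof}

For this curve, Theorem~\ref{thm:sharp} shows that the infimum of all $L$ for which $m\gamma$ is $L$-contractible is exactly $W+(m-1)\ell$. Letting $\ell\to0$, we see that the bound $L$ in the conclusion of Theorem~\ref{thm:main} cannot be replaced by $\theta L$ for any $\theta<1$, even one that depends on $m$.

\section{Open problems}
\label{sec:open}

Theorem~\ref{thm:main}, applied to $n\gamma$, shows that on an orientable surface $n\gamma$ is $L$-contractible whenever $m\gamma$ is and $n$ divides $m$. We do not know whether divisibility matters.

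\vspace{2mm}

\noindent\textbf{Question 1} Let $\gamma$ be a closed curve on an orientable surface, and let $1\leq n<m$. If $m\gamma$ is $L$-contractible, must $n\gamma$ be $L$-contractible?

\vspace{2mm}

Question 3 of \cite{CL3} asks for a parametric version. If a family $\{2\gamma^s\}$ can be deformed to a family of points through curves of length less than $L$, is the same true of $\{\gamma^s\}$? As stated, this fails for a topological reason.

Let $\{\gamma^s\}_{s\in S^3}$ be a family of based loops on $S^2$ that represents the nonzero element of $\pi_3(\Omega S^2)\cong\pi_4(S^2)\cong\Z/2\Z$. Doubling loops acts on this group as multiplication by $2$. So $\{2\gamma^s\}$ can be deformed to a point, through curves of length less than some $L$. On the other hand, the constant loops give a section of the evaluation map from the free loop space $\Lambda S^2$ to $S^2$. Hence $\pi_3(\Lambda S^2)\cong\pi_3(\Omega S^2)\oplus\pi_3(S^2)$, and families of points represent only classes in the second summand. Thus $\{\gamma^s\}$ cannot be deformed to a family of points at all. The following form of the question avoids this obstruction.

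\vspace{2mm}

\noindent\textbf{Question 2} Suppose that a compact family $\{\gamma^s\}$ on an orientable surface can be deformed to a family of points, and that $\{m\gamma^s\}$ has such a deformation through curves of length less than $L$. Does $\{\gamma^s\}$ have one with the same bound?

\vspace{2mm}

Parametric statements of this kind bear on the question of Hingston and Rademacher \cite{HR} about the critical levels of multiples of a homology class. For odd multiples of the generator of $H_1(\Lambda S^2;\Z)$, that question is answered in \cite{CL2}.

Finally, our argument gives no bound on the number of self-intersections in the contraction of $\gamma$ in terms of $\gamma$ alone. It therefore does not settle Conjecture 2 of \cite{CL3}, which predicts that an $L$-contractible curve with $k$ self-intersections is $L$-contractible through curves with at most $k$ self-intersections.

\end{document}
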